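\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbb}{\mathbf{b}}
\newenvironment{pf}{\noindent{\bf Proof. }}{\ q.e.d.\par\medskip}

\begin{document}

\title{Singular symplectic flops are simple flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Li and Zhao that a singular
symplectic flop does not change the orbifold quantum ring. A small deformation
moves the flopping curves off the orbifold points, and one dimension count then
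compares the invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Ruan conjectured that $K$-equivalent spaces have the same quantum cohomology
(\cite{Ru}). Li--Ruan established this for flops of smooth 3-folds (\cite{LR}),
and Lee--Lin--Wang for simple flops in every dimension (\cite{LLW}).

Minimal models of 3-folds have terminal singularities, so the question also has
to be asked for orbifolds. Chen--Li--Zhang--Zhao (\cite{CLZZ}) constructed
symplectic flops from the two small resolutions of
$$
W_r=\{xy-z^{2r}+t^2=0\}/\mu_r(a,-a,1,0),
$$
and compared the contributions of the exceptional curves. Chen--Li--Zhao then
obtained the full statement.

\begin{theorem}[\cite{CLZ}]\label{t:main}
Let $Y^s$ be a compact symplectic orbifold of real dimension six, obtained by
small resolution of singular points of types $W_{r_1},\ldots,W_{r_n}$, and let
$Y^{sf}$ be its singular flop. Then
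$$
QH_{CR}(Y^s)\cong QH_{CR}(Y^{sf}).
$$
\end{theorem}

As in \cite{LR} and \cite{CLZ}, the isomorphism includes an analytic
continuation in the variables of the exceptional curves. The precise form is
Theorem \ref{t:precise}. For recent work on other birational maps of orbifolds,
see \cite{CCL} on toric flops and \cite{HSY} on quantum periods.

The difficulty in \cite{CLZ} is that the exceptional curve passes through two
orbifold points. The proof there cuts along an orbifold divisor, classifies the
possible monodromies and fractional contact orders, and applies virtual
localization to the relative moduli spaces. It also needs the main theorem of
\cite{CLZZ}.

We give a proof without any of these steps. Replace $z^r$ by $z^r-\epsilon$ in
the equation of $W_r$. The singular point of the hypersurface breaks into $r$
ordinary double points, and $\mu_r$ permutes them \emph{freely}. So the quotient
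has one ordinary double point, away from the orbifold points. This can be done
on both resolutions at once. It shows that $Y^s$ and $Y^{sf}$ differ by simple
(Atiyah) flops inside their smooth parts. The twisted sectors then play no role
in the surgery, and we never have to compute with them.

The ingredients have the following sources. The splitting of an exceptional
curve into $(-1,-1)$-curves is classical (\cite{F}), and has been used to compute
its local invariants (\cite{BKL}; compare \cite{CLZZ}). The deformation of a
terminal point into quotient points is also classical (\cite{Re}). The description of the
hypersurface as a branched cover of $W_1$ appears in \cite{CLZZ}. The plan of
reducing to simple flops, the dimension count in \S\ref{s:vanish} and the final
cancellation are those of Li--Ruan for manifolds (\cite{LR}, see also
\cite{Ru}); we write out the argument for orbifolds. What we add is Proposition
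\ref{p:deform}, which makes their plan work for singular flops.

From Gromov-Witten theory we quote the basic axioms, the Aspinwall--Morrison
formula, and the degeneration formula. The last is also quoted in \cite{CLZ}. We
need it only for a cut that avoids the orbifold points.

These facts are stated in \S\ref{s:gw}. The deformation is constructed in
\S\ref{s:flops}. We compare the topology of the two sides of a simple flop in
\S\ref{s:simple} and their invariants in \S\ref{s:vanish}. Theorem \ref{t:main}
follows in \S\ref{s:proof}.

\section{Orbifold Gromov-Witten theory and the degeneration formula}\label{s:gw}

\subsection{The orbifold quantum ring}
Let $(X,\omega)$ be a compact connected symplectic orbifold of real dimension
six. We write $H_2(X)$ for the integral homology of the underlying space, and
take cohomology with complex coefficients. The Chen--Ruan cohomology
$H^*_{CR}(X)$ is the sum of $H^*(X)$ and the cohomology of the twisted sectors,
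the latter with shifted degrees (\cite{CR1}).

For a list $\mba=(\alpha_1,\ldots,\alpha_m)$ of classes in $H^*_{CR}(X)$ and
$A\in H_2(X)$, let $\langle\mba\rangle^X_A$ be the genus zero invariant of
\cite{CR2}. It is unchanged by deformations of $\omega$. For $A\neq0$,
\begin{equation}\label{e:axioms}
\langle 1,\mba\rangle^X_A=0,\qquad
\langle\alpha,\mba\rangle^X_A=\alpha(A)\,\langle\mba\rangle^X_A
\quad\text{for }\alpha\in H^2(X).
\end{equation}
The Poincar\'e pairing is
$(\alpha_1,\alpha_2)=\langle 1,\alpha_1,\alpha_2\rangle^X_0$.

The Novikov ring $\Lambda_X$ consists of the series $\sum_A c_Aq^A$ which, for
every $K$, have only finitely many nonzero terms with $\omega(A)\le K$. The
product of $QH_{CR}(X)$ is defined by
$$
(\alpha_1*\alpha_2,\alpha_3)=F^X(\alpha_1,\alpha_2,\alpha_3)
:=\sum_A\langle\alpha_1,\alpha_2,\alpha_3\rangle^X_A\,q^A\in\Lambda_X .
$$

We need one numerical fact, the Aspinwall--Morrison formula (\cite{AM},
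\cite{M}). If a smooth rational curve in a complex 3-fold has normal bundle
$\OO(-1)^{\oplus2}$, then the unmarked genus zero stable maps of degree $d\ge1$
onto it have virtual count $1/d^3$.

\subsection{The degeneration formula}
Let $S$ be a closed separating hypersurface in the smooth part of $X$. Suppose
that $S$ is a level set of the Hamiltonian of a free circle action defined near
$S$. Symplectic cutting (\cite{Le}) collapses the orbits in $S$ and gives a map
$$
\pi:X\to X^+\cup_ZX^-,\qquad Z=S/S^1 .
$$
We assume that $X^+$ is a manifold. Both $X^+$ and $Z$ may be disconnected.

The relative invariants $\langle\mba\,|\,\mbb\rangle^{(X^\pm,Z)}$ count curves
in a class $B\in H_2(X^\pm)$ that meet $Z$ at $k$ relative marked points with
prescribed contact orders. The list $\mbb$ consists of $k$ classes in $H^*(Z)$,
inserted at these points. The contact orders are positive integers, and those
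along a component $Z_i$ of $Z$ add up to $B\cdot Z_i$. These invariants are
unchanged by deformations of the symplectic pair. For connected curves in $X^+$
with no other marked points, the complex virtual dimension is
\begin{equation}\label{e:dim}
c_1(X^+)(B)-B\cdot Z+k .
\end{equation}

The following is a special case of the degeneration formula of \cite{CLSZ}. See
\cite{LR} for manifolds and \cite{AF} for algebraic orbifolds.

\begin{theorem}\label{t:deg}
Suppose that $\pi_*$ is injective on $H_2(X)$, and that the classes in $\mba$
are given by forms with compact support over $X^-\setminus Z$. Then
\begin{equation}\label{e:deg}
\langle\mba\rangle^X_A=\sum_{\eta}\sum_I c_\eta\,
\langle\emptyset\,|\,\mbb^I\rangle^{\bullet(X^+,Z)}_{\eta^+}\,
\langle\mba\,|\,\mbb_I\rangle^{\bullet(X^-,Z)}_{\eta^-}.
\end{equation}
\end{theorem}

Here $\eta=(\eta^+,\eta^-)$ runs over the topological types of pairs of relative
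curves, with matching contact orders, that glue to a connected genus zero curve
of class $\pi_*A$. Either curve may be disconnected or empty, and $\bullet$
denotes the product of the invariants of its connected components. The
insertions $\mbb^I$ and $\mbb_I$ run over dual bases of $H^*(Z^k)$. The factor
$c_\eta$ is combinatorial, and all we use is that it equals $1$ when $k=0$.

\section{Singular symplectic flops}\label{s:flops}

\subsection{Local models}
Write the points of $\C^4$ as matrices
$$
M=\begin{pmatrix}x&w+t\\ w-t&y\end{pmatrix}.
$$
The ordinary double point is $W_1=\{\det M=0\}$. Its two small resolutions are
\begin{align*}
W_1^s&=\{(M,\ell)\in\C^4\times\PP^1\mid\text{the columns of $M$ lie in }\ell\},\\
W_1^{sf}&=\{(M,\ell')\in\C^4\times\PP^1\mid\text{the rows of $M$ lie in }\ell'\}.
\end{align*}
Each is the total space of $\OO(-1)^{\oplus2}\to\PP^1$, and maps isomorphically
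to $W_1$ where $M\ne0$. On each, the function $w$ is a nonzero linear form on
every fibre. Hence $w$ is a submersion.

Let $z$ be one more coordinate. The equation
\begin{equation}\label{e:cover}
w=z^r
\end{equation}
defines hypersurfaces $\tilde W_r$, $\tilde W^s_r$, $\tilde W^{sf}_r$ in
$W_1\times\C$, $W^s_1\times\C$, $W^{sf}_1\times\C$. The first is
$\{xy-z^{2r}+t^2=0\}$, and the other two are its small resolutions. For $a$
prime to $r$, the group $\mu_r$ acts by
$$
\xi\cdot(x,y,w,t,z)=(\xi^ax,\xi^{-a}y,w,t,\xi z).
$$
This sends $M$ to $\mathrm{diag}(\xi^a,1)\,M\,\mathrm{diag}(1,\xi^{-a})$, so the
action lifts to both resolutions. The three quotients are $W_r$, $W^s_r$ and
$W^{sf}_r$.

\subsection{Orbi-conifolds and their flops}
An \emph{orbi-conifold} is a compact connected space $\cZ$ with a finite subset
$P=\{p_1,\ldots,p_n\}$, such that $\cZ\setminus P$ is an orbifold and a
neighborhood of $p_i$ is identified with a neighborhood of the origin in
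$W_{r_i}$. Resolving each $p_i$ by $W^s_{r_i}$ gives an orbifold $Y^s$ with
exceptional curves $\Gamma^s_i$. Using $W^{sf}_{r_i}$ gives its flop $Y^{sf}$,
with curves $\Gamma^{sf}_i$. Since $t\mapsto-t$ exchanges the two local
resolutions, this covers all $2^n$ choices of $Y^s$.

The symplectic structures arise as follows (\cite{STY}, \cite{CLZZ}). One is
given a symplectic form $\omega_\cZ$ on $\cZ\setminus P$ which near $P$ is
induced by the standard form in the coordinates $(x,y,z,t)$. On each resolution
one takes the pull-back of $\omega_\cZ$ plus a small positive multiple of a
closed 2-form that tames the complex structure near the exceptional curves. We
use only one property of the resulting forms $\omega^s$ and $\omega^{sf}$:

\begin{itemize}
\item[(T)] There is an almost complex structure $J$ on $\cZ\setminus P$,
standard near $P$, whose extensions to $Y^s$ and $Y^{sf}$ are tamed by
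$\omega^s$ and $\omega^{sf}$.
\end{itemize}

To see (T), take any $J$ that is tamed by $\omega_\cZ$ and standard near $P$.
Near the exceptional curves the first summand is nonnegative on complex lines
and the second is positive. On the remaining compact set the first summand is
positive and dominates the second.

\begin{defn}\label{d:flop}
We call $(Y^s,Y^{sf})$ a \emph{singular symplectic flop} whenever the two
resolutions carry symplectic forms satisfying (T). The flop is \emph{simple} if
all $r_i=1$.
\end{defn}

The two sides of a simple flop may have arbitrary orbifold singularities, but
they are smooth near the exceptional curves.

\subsection{Deformation to a simple flop}

\begin{prop}\label{p:deform}
For every singular symplectic flop $(Y^s,Y^{sf})$ there are a simple flop
$(X,X')$ and symplectomorphisms $Y^s\cong X$ and $Y^{sf}\cong X'$. The
exceptional curves $C_i\subset X$ and $C'_i\subset X'$ have classes
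$r_i[\Gamma^s_i]$ and $r_i[\Gamma^{sf}_i]$.
\end{prop}

\begin{pf}
We make the same change near every $p_i$, and omit the index. Take concentric
closed balls $B_1\subset\mathrm{int}\,B_2$ about the origin of
$\C^5=\{(M,z)\}$. Choose them so small that $J$ is standard near
$\tilde W_r\cap B_2$. Let $\chi$ be a radial cut-off function on $\C^5$, equal
to $1$ near $B_1$ and supported in the interior of $B_2$. For small
$\epsilon\ge0$, replace \eqref{e:cover} by
$$
f_\epsilon:=w-z^r+\epsilon\chi=0
$$
in all three local models. This equation is $\mu_r$-invariant and is unchanged
outside $B_2$. We obtain spaces $\cZ_\epsilon$, $Y^s_\epsilon$ and
$Y^{sf}_\epsilon$.

\smallskip\noindent
\emph{Step 1: the symplectic forms.} On $W^s_1\times\C$ the function $f_0$ is a
submersion and $\chi$ has compact support. So $f_\epsilon$ is a submersion for
small $\epsilon$. Fix an invariant metric, and let $v_\epsilon$ be the vector
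field orthogonal to the level sets of $f_\epsilon$ with
$df_\epsilon(v_\epsilon)=-\chi$. Its flow $\phi_\epsilon$ is equivariant, is the
identity outside $B_2$, and satisfies $f_\epsilon\circ\phi_\epsilon=f_0$. It
gives orbifold diffeomorphisms $Y^s\to Y^s_\epsilon$, by which we transport
$\omega^s$. We treat $Y^{sf}$ in the same way.

\smallskip\noindent
\emph{Step 2: the almost complex structure.} Over a neighborhood of $B_1$ the
equation is holomorphic, and we take the induced complex structure. Outside
$B_2$ we keep $J$.

On the compact shell $B_2\setminus\mathrm{int}\,B_1$, every solution of $f_0=0$
has $M\neq0$. The same holds for $f_\epsilon=0$ when $\epsilon$ is small. Over
the shell, then, the three hypersurfaces are one and the same real submanifold
of $\C^5$, and its tangent spaces are nearly complex. On each tangent space let
$T$ be multiplication by $\sqrt{-1}$ followed by orthogonal projection. This
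operator is skew and invertible, so $T(-T^2)^{-1/2}$ is an almost complex
structure. It is $\mu_r$-invariant, and is the standard one wherever the tangent
space is complex.

The three definitions therefore fit together. They give almost complex
structures $J_\epsilon$ on $Y^s_\epsilon$ and $Y^{sf}_\epsilon$ that agree away
from $\{M=0\}$, depend smoothly on $\epsilon$, and equal $J$ at $\epsilon=0$.
Taming is an open condition and the orbifolds are compact. Hence the forms of
Step 1 tame $J_\epsilon$ for small $\epsilon$.

\smallskip\noindent
\emph{Step 3: the exceptional curves.} Fix a small $\epsilon>0$. By Step 2, the
solutions with $M=0$ lie in $B_1$. They are thus the $r$ points $(0,z)$ with
$z^r=\epsilon$, which form one free orbit of $\mu_r$. Near each of them the
equation is solved by a branch of $z=(w+\epsilon)^{1/r}$. So forgetting $z$
identifies $\cZ_\epsilon$ holomorphically, near the image of this orbit, with a
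neighborhood of the origin in $W_1$. Over this neighborhood it identifies
$Y^s_\epsilon$ with $W^s_1$ and $Y^{sf}_\epsilon$ with $W^{sf}_1$. Away from this
point the three spaces are the same orbifold. Hence
$(X,X')=(Y^s_\epsilon,Y^{sf}_\epsilon)$ is a simple flop.

Finally, as $\epsilon\to0$ the curve $\PP^1\times\{\epsilon^{1/r}\}$ moves to
the exceptional curve of $\tilde W^s_r$, which covers $\Gamma^s$ with degree
$r$. So $[C]=r[\Gamma^s]$, and likewise $[C']=r[\Gamma^{sf}]$.
\end{pf}

\section{Simple flops of orbifolds}\label{s:simple}

From now on $(X,\omega)$ and $(X',\omega')$ form a simple flop, $J$ is as in
(T), and $C=\bigcup C_i$, $C'=\bigcup C'_i$.

\subsection{Cutting both sides}
Near $C$ and $C'$ we have the circle action $M\mapsto e^{\sqrt{-1}\theta}M$ and
the function $h=|M|^2/2$. Both are respected by the identification
$X\setminus C=X'\setminus C'$.

Give $\C^4\times\PP^1$ the product of the standard form and the area form
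$\omega|_{C_i}$. Its restriction $\omega_0$ to $W_1^s$ is a K\"ahler form, for
which the circle action has Hamiltonian $h$.

\begin{lemma}\label{l:normal}
The form $\omega$ can be deformed, through cohomologous symplectic forms taming
$J$, to one that equals $\omega_0$ near each $C_i$.
\end{lemma}

\begin{pf}
The closed form $\omega_0-\omega$ restricts to zero on $C_i$. The radial
homotopy in the fibres gives $\omega_0-\omega=d\beta$ on a fixed tube around
$C_i$, with $|\beta|=O(|M|)$. Given $\delta>0$, choose a cut-off function
$0\le\psi\le1$, supported in the tube and equal to $1$ near $C_i$, with
$|d\psi|\le\delta/|M|$. A slowly varying function of $\log|M|$ will do. Then
$$
\omega+d(\psi\beta)=(1-\psi)\omega+\psi\omega_0+O(\delta)
$$
tames $J$ when $\delta$ is small. Join it to $\omega$ by a straight line.
\end{pf}

Apply the lemma to both $X$ and $X'$, and cut both along $\{h=c\}$ for a small
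$c>0$. The part of $X$ containing $C_i$ becomes the K\"ahler manifold
$$
X^+_i=\PP\big(\OO(-1)^{\oplus2}\oplus\OO\big),
$$
the closure of $W^s_1$ in $\PP^4\times\PP^1$. Its divisor at infinity is
$Z_i=\{(\ell,\ell')\}=C_i\times C'_i$. In the outer part $X^-$, the normal
bundle of $Z_i$ is $\ell\otimes\ell'=\OO(-1,-1)$. Put
$$
V=X\setminus\{h\le c\}=X'\setminus\{h\le c\}=X^-\setminus Z .
$$

\begin{lemma}\label{l:outer}
Cutting $X$ and cutting $X'$ give the same pair $(X^-,Z)$, with the same
relative invariants.
\end{lemma}

\begin{pf}
As an orbifold pair, $(X^-,Z)$ depends only on $X\setminus C$, the circle action
and $h$. For $0\le\tau\le1$ the form $(1-\tau)\omega+\tau\omega'$ on
$X\setminus C$ tames $J$, so it is symplectic. Near $\{h=c\}$ the action has
Hamiltonian $h$ for all of these forms. Cutting them gives a deformation between
the two symplectic structures on $(X^-,Z)$.
\end{pf}

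Shrinking the fibres of a tube around $C$ radially gives a continuous blow-down
map $b:X^-\to X$ of degree one. On $Z_i$ it is the projection to $C_i$, and on
$V$ it is homotopic to the inclusion. In the same way we get $b':X^-\to X'$.
Together with the projections $X^+_i\to C_i$, the map $b$ defines a left
homotopy inverse of $\pi$. So $\pi_*$ is injective, as Theorem \ref{t:deg}
requires.

\subsection{Homology and cohomology}
By the Thom isomorphism, $H_k(X,V)\cong H_{k-4}(C)$. We may therefore identify
$$
H_2(X)=H_2(V)=H_2(X').
$$
The classes $[C_i]$ and $[C'_i]$ both come from generators of the second
homology of the link of the $i$-th double point, which is an $S^3$-bundle over
either curve. On the link, $M$ trivializes $\ell\otimes\ell'$. Since $\ell$ has
degree $-1$ on $C_i$ and $\ell'$ has degree $-1$ on $C'_i$, we get
\begin{equation}\label{e:minus}
[C'_i]=-[C_i].
\end{equation}

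In cohomology we have the exact sequences
\begin{gather*}
H^{k-4}(C)\to H^k(X)\to H^k(V)\to H^{k-3}(C),\\
H^{k-1}(C)\to H^k_c(V)\to H^k(X)\to H^k(C).
\end{gather*}
They identify $H^k(X)$ with $H^k(V)$ for $k\le2$, with the image of
$H^3_c(V)\to H^3(V)$ for $k=3$, and with $H^k_c(V)$ for $k\ge4$. The same holds
for $X'$. The twisted sectors of $X$ and of $X'$ are those of $V$. We obtain a
graded isomorphism
$$
\Psi:H^*_{CR}(X)\to H^*_{CR}(X'),\qquad\alpha\mapsto\alpha',
$$
with $\alpha'|_V=\alpha|_V$.

Call $\alpha$ a \emph{divisor class} if it lies in the untwisted $H^2(X)$. Call
it an \emph{outer class} if it comes from a twisted sector, or lies in $H^k(X)$
with $k\ne0,2$. These classes and $1$ span $H^*_{CR}(X)$. By the two sequences,
if $\alpha$ is outer then $\alpha$ and $\alpha'$ are represented by the same
form, with compact support over $V$.

\begin{lemma}\label{l:cubic}
Let each of $\alpha_1,\alpha_2,\alpha_3$ be $1$, a divisor class or an outer
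class. If all three are divisor classes, then
$$
\langle\alpha'_1,\alpha'_2,\alpha'_3\rangle^{X'}_0
=\langle\alpha_1,\alpha_2,\alpha_3\rangle^X_0-\sum_i\kappa_i,
\qquad\kappa_i:=\alpha_1(C_i)\alpha_2(C_i)\alpha_3(C_i).
$$
Otherwise the two invariants are equal. In particular, $\Psi$ preserves the
Poincar\'e pairing.
\end{lemma}

\begin{pf}
If some $\alpha_j$ is twisted, the constant maps being counted land in the
orbifold locus. This is a compact subset of $V$, so the two sides have the same
moduli space, obstruction bundle and integrand.

If no $\alpha_j$ is twisted, the invariant is $\int\alpha_1\alpha_2\alpha_3$,
and we may assume that the degrees add up to $6$. If one degree is at least $3$,
that class is outer and both sides are the same integral over $V$.

There remains the case of three divisor classes. The classes $u_j=b^*\alpha_j$
and $u'_j=(b')^*\alpha'_j$ agree on $V$, so $u'_j-u_j$ is a combination of the
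$[Z_i]$. Evaluating on $C_i\times\{pt\}\subset Z_i$ gives
$$
u'_j-u_j=\sum_i\alpha_j(C_i)[Z_i].
$$
Now integrate over $X^-$ the identity
$$
u'_1u'_2u'_3-u_1u_2u_3
=(u'_1-u_1)u'_2u'_3+u_1(u'_2-u_2)u'_3+u_1u_2(u'_3-u_3).
$$
On $Z_i$, each of $u'_2u'_3$ and $u_1u_2$ is pulled back from a curve, and so
vanishes. The middle term gives
$\sum_i\alpha_1(C_i)\alpha_2(C_i)\alpha'_3(C'_i)$, which is $-\sum_i\kappa_i$ by
\eqref{e:minus}.
\end{pf}

\section{A vanishing result on relative invariants}\label{s:vanish}

\begin{lemma}\label{l:vanish}
Every connected invariant $\langle\emptyset\,|\,\mbb\rangle^{(X^+_i,Z_i)}$ with
$k\ge1$ relative marked points is zero.
\end{lemma}

\begin{pf}
The degrees of $T\PP^1$ and $\OO(-1)^{\oplus2}$ cancel, so the Euler sequence of
the projective bundle gives $c_1(X^+_i)=3[Z_i]$. By \eqref{e:dim}, the virtual
dimension is $2B\cdot Z_i+k\ge3k$. But the integrand is pulled back from
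$Z_i^k$, whose complex dimension is $2k<3k$.
\end{pf}

For $A\in H_2(X)=H_2(V)$, let $\hat A$ be its image in $H_2(X^-)$. Let $\mba$ be
a list of outer classes, possibly empty. Represent $\mba$ and $\mba'$ by the same
forms with compact support over $V$, and put
$$
N_A(\mba)=\langle\mba\,|\,\emptyset\rangle^{(X^-,Z)}_{\hat A}.
$$
By Lemma \ref{l:outer}, this number is the same for $X$ and for $X'$.

\begin{prop}\label{p:compare}
Let $A\ne0$. If $\mba$ is a nonempty list of outer classes, then
$$
\langle\mba\rangle^X_A=N_A(\mba)=\langle\mba'\rangle^{X'}_A .
$$
For the empty list,
$$
\langle\ \rangle^X_A=N_A(\emptyset)+\sum_{A=d[C_i]}\frac1{d^3},\qquad
\langle\ \rangle^{X'}_A=N_A(\emptyset)+\sum_{A=-d[C_i]}\frac1{d^3},
$$
where the sums are over pairs $(i,d)$ with $d\ge1$.
\end{prop}

\begin{pf}
Apply \eqref{e:deg} to $X$. By Lemma \ref{l:vanish}, only the terms with $k=0$
survive. The glued curve is connected, so in such a term it lies entirely on one
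side. Its class $B$ has intersection number zero with every component of $Z$.

Suppose that it lies on the side of $X^-$. By the exact sequence
$H_2(V)\to H_2(X^-)\to H_0(Z)$, the class $B$ comes from $H_2(V)$. Since $\pi_*$
is injective, $B=\hat A$. This term is $N_A(\mba)$.

Suppose that it lies on the side of $X^+_i$. Then $\mba$ is empty. Also
$B\cdot Z_i=0$ forces $B=d[C_i]$, and hence $A=d[C_i]$. The divisor $Z_i$ is the
preimage of a hyperplane under $X^+_i\to\PP^4$, so this map contracts every
connected holomorphic curve of class $B$. Its only fibre of positive dimension
is $C_i$, which is disjoint from $Z_i$. So $d\ge1$, and the moduli space consists
of the stable maps of degree $d$ onto $C_i$. This term is $1/d^3$ by the
Aspinwall--Morrison formula.

The same argument applies to $X'$, where $[C'_i]=-[C_i]$.
\end{pf}

\section{Proof of the main theorem}\label{s:proof}

By Proposition \ref{p:deform} we identify $(Y^s,Y^{sf})$ with a simple flop
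$(X,X')$. Put
$$
q_i=q^{[C_i]}=q^{r_i[\Gamma^s_i]}=q^{-r_i[\Gamma^{sf}_i]}.
$$
The rings $\Lambda_X$ and $\Lambda_{X'}$ consist of series indexed by the same
group $H_2(V)$, and their intersection is a subring of each. Define
$$
R=(\Lambda_X\cap\Lambda_{X'})\big[(1-q_1)^{-1},\ldots,(1-q_n)^{-1}\big].
$$
Since $\omega(C_i)>0$, expansion in powers of $q_i$ embeds $R$ in $\Lambda_X$.
Since $\omega'(C'_i)>0$, expansion in powers of $q_i^{-1}$ embeds $R$ in
$\Lambda_{X'}$. Passing from one expansion to the other is the analytic
continuation in Theorem \ref{t:main}, whose precise form is the following.

\begin{theorem}\label{t:precise}
For all $\alpha_1,\alpha_2,\alpha_3\in H^*_{CR}(Y^s)$, the series
$$
F^{Y^s}(\alpha_1,\alpha_2,\alpha_3)\quad\text{and}\quad
F^{Y^{sf}}(\Psi\alpha_1,\Psi\alpha_2,\Psi\alpha_3)
$$
are the two expansions of one element of $R$. Both quantum products are
therefore defined over $R$, and
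$\Psi:QH_{CR}(Y^s)\to QH_{CR}(Y^{sf})$ is an isomorphism of $R$-algebras that
preserves the Poincar\'e pairing.
\end{theorem}

\begin{pf}
The pairing is preserved by Lemma \ref{l:cubic}, so it is enough to prove the
first assertion. Denote the two series by $F$ and $F'$. We may assume that each
$\alpha_j$ is $1$, a divisor class or an outer class.

Suppose first that they are not all divisor classes. The coefficients of $q^0$
agree by Lemma \ref{l:cubic}. Let $A\ne0$. If some $\alpha_j=1$, both
coefficients of $q^A$ vanish. Otherwise, removing the divisor classes by
\eqref{e:axioms} leaves a nonempty list of outer classes, and the coefficients
agree by Proposition \ref{p:compare}. Thus $F=F'$, and this series lies in
$\Lambda_X\cap\Lambda_{X'}$.

Now suppose that all three are divisor classes, and set
$$
G=\int_X\alpha_1\alpha_2\alpha_3
+\sum_{A\ne0}\alpha_1(A)\alpha_2(A)\alpha_3(A)\,N_A(\emptyset)\,q^A .
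$$
By \eqref{e:axioms}, Proposition \ref{p:compare} and Lemma \ref{l:cubic},
$$
F=G+\sum_i\kappa_i\sum_{d\ge1}q_i^{d},\qquad
F'=G-\sum_i\kappa_i\sum_{d\ge0}q_i^{-d}.
$$
The terms with $d=0$ are the correction in Lemma \ref{l:cubic}. The first
equation shows that $G\in\Lambda_X$, and the second that $G\in\Lambda_{X'}$.
Since
$$
\frac{q_i}{1-q_i}=-\frac1{1-q_i^{-1}},
$$
the series $F$ and $F'$ are the two expansions of
$G+\sum_i\kappa_i\,q_i/(1-q_i)\in R$.
\end{pf}

\begin{remark}
The matching of twisted sectors can be read off from the deformation. For
$r\ge2$, the two orbifold points of the exceptional curve move to $x=y=z=0$,
$w=-\epsilon$, $t=\pm\epsilon$. There $(\ell,\ell')$ is $([0,1],[1,0])$ or
$([1,0],[0,1])$. So $\Psi$ sends the sectors at $[0,1]\in\Gamma^s$ to those at
$[1,0]\in\Gamma^{sf}$, and vice versa. In this respect it differs from the map
written in \cite{CLZ}, which pairs points with equal coordinates.
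\end{remark}

\end{document}
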